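\documentclass[leqno,11pt]{amsart}

\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Approximation by finite transporter systems]{A short proof that $p$-local compact groups are approximated by finite transporter systems}
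\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez showed that the fixed points of the powers of an unstable Adams operation approximate a $p$-local compact group by finite transporter systems. We give a short proof. It measures the failure of a morphism to be fixed by a single central element, which is unchanged by restriction and becomes trivial after passing to a high enough power of the operation.
\end{abstract}

\maketitle

A $p$-local compact group, in the sense of C. Broto, R. Levi and B. Oliver \cite{BLO}, is a triple $\g=(S,\FF,\LL)$ recording the $p$-local structure of an object such as a compact Lie group or a $p$-compact group. Many more tools are available when $S$ is finite, so it is useful to express $\g$ as a limit of finite objects.

The model for such a result is the approximation of Lie groups by fixed points of Frobenius maps, due to E. M. Friedlander and G. Mislin \cite{FM}. C. Broto and J. M. M{\o}ller \cite{BM} studied the analogue for $p$-compact groups. F. Junod, R. Levi and A. Libman \cite{JLL} constructed unstable Adams operations on all $p$-local compact groups, and A. Gonz\'alez used them to obtain the following result \cite[Theorem A]{G1}. We prove its two halves as Theorems \ref{transp} and \ref{hocolim}.

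\begin{thml}\label{ThA}
Let $\g=(S,\FF,\LL)$ be a $p$-local compact group, and let $\Psi$ be an unstable Adams operation on $\g$ whose degree is not a root of unity. The fixed points of powers of $\Psi$ define a sequence of finite transporter systems $\LL_i$ and faithful functors $\Theta_i\colon\LL_i\to\LL_{i+1}$ such that
$$
\hocolim|\LL_i|\simeq|\LL|.
$$
In particular, $\hocolim|\LL_i|$ is mod $p$ equivalent to $B\g$.
\end{thml}

The condition on the degree is tacit in \cite{G1}, where the fixed subgroups of the maximal torus are taken to be finite and to exhaust it. In positive rank this is impossible for a root of unity, since only finitely many fixed subgroups then occur (compare the discussion of fine operations in \cite{GO}). Every $\g$ has operations of the required kind by \cite[Theorem 4.1]{JLL}, so a sequence as in Theorem \ref{ThA} exists for every $\g$.

We know of two earlier proofs. The one in \cite{G1} arranges that $\Psi$ fixes representatives for the conjugacy classes of objects, of morphisms, and of extensions of morphisms, and then determines when a conjugate of a representative is also fixed. The second is contained in \cite{G2}, with corrections by Gonz\'alez and Oliver \cite{GO}. There $\LL$ is first enlarged to an infinite ``telescopic'' transporter system, whose axioms and homotopy type have to be established. The operation is then extended to this enlargement, and the axioms are established again for its fixed points. The paper \cite{G2} goes on to show that the resulting finite fusion systems are eventually saturated. That is a further theorem, which we do not reprove.

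The categories we use are Gonz\'alez's. From \cite{G1} we take the sequence $\Psi^{p^i}$, the functors $\Theta_i$, the use of the closure $H\mapsto H^\bu$ of \cite{BLO} to pass from finite subgroups to centric ones, and the idea that an extension of a fixed morphism is fixed. The choice of objects comes from \cite{G2}.

The simplification is that one observation about $\LL$ (Lemma \ref{key}) carries the whole proof. If a morphism $\varphi$ is defined on $H^\bu$, and both $H$ and $\varphi(H)$ consist of fixed elements, then $\Psi(\varphi)$ differs from $\varphi$ by a unique central element $z$. Restricting $\varphi$ does not change $z$, and this yields the extension axiom. Raising $\Psi$ to a power replaces $z$ by a norm which eventually vanishes, and this identifies the colimit of the categories $\LL_i$. No representatives are chosen and no auxiliary infinite transporter system is built. Nor do we need $\Psi$ to be one of the particular operations constructed in \cite{JLL}.

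Section 1 states the definitions and the general facts that we use. Section 2 treats the powers of an operation and contains the lemma just described. In Section 3 we define the categories $\LL_i$ and prove Theorem \ref{ThA}.

\section{Background on $p$-local compact groups}

The material in this section is standard, and is taken from \cite{BLO}, \cite{JLL} and \cite{OV}.

\subsection{Fusion systems and the bullet construction}

A \textbf{discrete $p$-toral group} is a group $S$ with a normal subgroup $T\cong(\Z/p^\infty)^r$ of finite $p$-power index. Its elements all have $p$-power order. We write $c_g(x)=gxg^{-1}$ and $N_S(P,Q)=\{g\in S\mid c_g(P)\le Q\}$.

A \textbf{fusion system} $\FF$ over $S$ is a category of injective homomorphisms between the subgroups of $S$. It contains all the maps $c_g$, and each of its morphisms is an isomorphism of $\FF$ followed by an inclusion. A subgroup $P$ is \textbf{centric} if $C_S(P')=Z(P')$ whenever $P'$ is isomorphic to $P$ in $\FF$. This property passes to $\FF$-conjugates and to overgroups.

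We assume that $\FF$ is saturated \cite[Definition 2.2]{BLO}. We shall need these two special cases of the saturation axioms.
\begin{itemize}
\item[(S1)] The group $\Out_\FF(S)$ is finite of order prime to $p$.
\item[(S2)] If $f\in\Iso_\FF(P,P')$ and $P'$ is centric, then $f$ extends to a morphism $N_f\to S$ in $\FF$, where $N_f=\{g\in N_S(P)\mid fc_gf^{-1}\in\Aut_S(P')\}$.
\end{itemize}

\begin{prop}[{\cite[Definition 3.1, Lemma 3.2, Proposition 3.3]{BLO}}]\label{bullet}
There is an operation $P\mapsto P^\bu$ on the subgroups of $S$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $P\le P^\bu\le PT$ and $(P^\bu)^\bu=P^\bu$, and $P\le Q$ implies $P^\bu\le Q^\bu$.
\item The subgroups $P^\bu$ lie in finitely many $S$-conjugacy classes.
\item Each $f\in\Hom_\FF(P,Q)$ has exactly one extension in $\Hom_\FF(P^\bu,Q^\bu)$.
\end{enumerate}
\end{prop}

By (i), $P\le Q\le P^\bu$ implies $Q^\bu=P^\bu$. Applying (iii) to the isomorphism $P\to f(P)$ and to its inverse gives
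\begin{equation}\label{image}
f(P^\bu)=f(P)^\bu\qquad\text{for all } f\in\Hom_\FF(P^\bu,S).
\end{equation}

\subsection{Linking systems and transporter systems}

For a set $\Delta$ of subgroups of $S$, let $\TT_\Delta(S)$ be the category with object set $\Delta$ and morphism sets $N_S(P,Q)$.

A \textbf{centric linking system} for $\FF$ (see \cite[Definition 4.1]{BLO} and \cite[Proposition 1.5]{JLL}) is a category $\LL$ whose objects are the centric subgroups. It comes with functors $\delta\colon\TT_{\Ob(\LL)}(S)\to\LL$ and $\rho\colon\LL\to\FF$ which send each subgroup to itself. For $\varphi\in\Mor_\LL(P,Q)$, $x\in P$ and a centric subgroup $P_0\le P$, we abbreviate
$$
\delta_P=\delta_{P,P},\qquad \varphi(x)=\rho(\varphi)(x),\qquad \varphi\cdot x=\varphi\circ\delta_P(x),\qquad \varphi|_{P_0}=\varphi\circ\delta_{P_0,P}(1).
$$
The axioms are the following.
\begin{itemize}
\item[(L1)] The action $\varphi\mapsto\varphi\cdot z$ of $Z(P)$ on $\Mor_\LL(P,Q)$ is free, and $\rho$ identifies its orbit set with $\Hom_\FF(P,Q)$.
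\item[(L2)] $\rho(\delta_{P,Q}(g))=c_g$ for all $g\in N_S(P,Q)$.
\item[(L3)] $\varphi\circ\delta_P(x)=\delta_Q(\varphi(x))\circ\varphi$ for all $\varphi\in\Mor_\LL(P,Q)$ and $x\in P$.
\end{itemize}
The triple $\g=(S,\FF,\LL)$ is a \textbf{$p$-local compact group}, and $B\g=|\LL|^\wedge_p$.

Axioms (L1) and (L2) imply that each $\delta_{P,Q}$ is injective, and that $\varphi$ is invertible whenever $\rho(\varphi)$ is. Moreover, composition with $\delta_{Q,S}(1)$ is a map of free $Z(P)$-sets which induces the inclusion $\Hom_\FF(P,Q)\subseteq\Hom_\FF(P,S)$ on orbits. We may therefore identify
$$
\Mor_\LL(P,Q)=\{\varphi\in\Mor_\LL(P,S)\mid\varphi(P)\le Q\},
$$
and we do so throughout.

Let $\LL^\bu\subseteq\LL$ be the full subcategory on the centric subgroups $P$ with $P=P^\bu$. By \cite[Propositions 4.5(a) and 4.4]{BLO}, the inclusion $|\LL^\bu|\subseteq|\LL|$ is a homotopy equivalence, and $|\LL|\to B\g$ is a mod $p$ equivalence.

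\begin{defi}[{\cite[Definition 3.1]{OV}}]\label{deftransp}
Let $\FF'$ be a fusion system over a finite $p$-group $S'$. A \textbf{transporter system} associated to $\FF'$ is a nonempty finite category $\TT$, whose objects are subgroups of $S'$, with functors $\varepsilon\colon\TT_{\Ob(\TT)}(S')\to\TT$ and $\pi\colon\TT\to\FF'$ satisfying the following axioms.
\begin{itemize}
\item[(A1)] Both functors send each subgroup to itself, and $\FF'$-conjugates and overgroups of objects are objects.
\item[(A2)] Let $E(H)$ be the kernel of $\pi$ on $\Aut_\TT(H)$. On $\Mor_\TT(H,K)$, the group $E(H)$ acts freely from the right and $E(K)$ acts freely from the left. The functor $\pi$ identifies $\Mor_\TT(H,K)/E(H)$ with $\Hom_{\FF'}(H,K)$.
\item[(B)] Each $\varepsilon_{H,K}$ is injective, and $\pi(\varepsilon_{H,K}(g))=c_g$.
\item[(C)] $\varphi\circ\varepsilon_H(x)=\varepsilon_K(\pi(\varphi)(x))\circ\varphi$ for all $\varphi\in\Mor_\TT(H,K)$ and $x\in H$.
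\item[(I)] $\varepsilon_{S'}(S')$ is a Sylow $p$-subgroup of $\Aut_\TT(S')$.
\item[(II)] Suppose that $\varphi\in\Iso_\TT(H,H')$, that $H\trianglelefteq R\le S'$ and $H'\trianglelefteq R'\le S'$, and that $\varphi\circ\varepsilon_H(R)\circ\varphi^{-1}\le\varepsilon_{H'}(R')$. Then some $\chi\in\Mor_\TT(R,R')$ satisfies $\chi\circ\varepsilon_{H,R}(1)=\varepsilon_{H',R'}(1)\circ\varphi$.
\end{itemize}
\end{defi}

\subsection{Unstable Adams operations}

An \textbf{unstable Adams operation} of degree $\zeta\in\Z_p^\times$ consists of automorphisms $\psi$ of $S$ and $\Psi$ of $\LL$. The automorphism $\psi$ preserves $\FF$, is the $\zeta$-th power map on $T$, and induces the identity on $S/T$. The two are related by
$$
\Psi(P)=\psi(P),\qquad\rho(\Psi(\varphi))=\psi\circ\rho(\varphi)\circ\psi^{-1},\qquad\Psi(\delta_{P,Q}(g))=\delta_{\psi(P),\psi(Q)}(\psi(g)).
$$
Hence $\Psi$ is compatible with restrictions and with changes of target, and $\Psi(\varphi\cdot x)=\Psi(\varphi)\cdot\psi(x)$.

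\section{Powers of an operation and invariance}

From now on $\g$ and $\Psi$ are as in Theorem \ref{ThA}. Replacing $\Psi$ by $\Psi^{p-1}$ if necessary, we assume that $\zeta\equiv1\pmod p$. For $i\ge0$, put
$$
\Psi_i=\Psi^{p^i},\qquad\psi_i=\psi^{p^i},\qquad S_i=\{x\in S\mid\psi_i(x)=x\}.
$$
Anything fixed by $\Psi_i$ or $\psi_i$ is also fixed at all later stages.

\subsection{Fixed subgroups}

We begin with an elementary fact about norms.

\begin{lmm}\label{norm}
Let $i\ge0$ and $z\in\bigcup_jS_j$. Then $z\,\psi_i(z)\,\psi_i^2(z)\cdots\psi_i^{p^k-1}(z)=1$ for all large $k$.
\end{lmm}

\begin{proof}
If $z\in S_j$, the factors repeat with period $p^j$. For $k\ge j$ the product is therefore $y^{p^{k-j}}$, where $y$ is the product of the first $p^j$ factors. The order of $y$ is a power of $p$.
\end{proof}

\begin{lmm}\label{subgroups}
The groups $S_i$ are finite, and their union is $S$. If $P=P^\bu$, then $P=(P\cap S_i)^\bu$ for all large $i$.
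\end{lmm}

\begin{proof}
The group $T\cap S_i$ is the kernel of the power map with exponent $\zeta^{p^i}-1$. These exponents are nonzero and tend to $0$ in $\Z_p$. So each $S_i$ is finite, and $T\le\bigcup_iS_i$. For $x\in S$ write $\psi(x)=xt$ with $t\in T$. By Lemma \ref{norm}, $\psi_k(x)=x\,t\,\psi(t)\cdots\psi^{p^k-1}(t)=x$ for large $k$.

If $P=P^\bu$, the subgroups $(P\cap S_i)^\bu$ thus form an increasing chain with union $P$. An element of finite order cannot conjugate a subgroup onto a proper subgroup of itself, so distinct terms of the chain are not $S$-conjugate. By Proposition \ref{bullet}(ii), the chain is eventually constant.
\end{proof}

\subsection{Fixed morphisms}

If $H\le S_i$, then $H^\bu=H(H^\bu\cap T)$ by Proposition \ref{bullet}(i). Since $\psi_i$ preserves every subgroup of $T$, it follows that $\psi_i(H^\bu)=H^\bu$. Thus $\Psi_i$ acts on $\Mor_\LL(H^\bu,S)$ whenever $H^\bu$ is centric.

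\begin{lmm}\label{key}
Let $H\le S_i$ be such that $P=H^\bu$ is centric, and let $\varphi\in\Mor_\LL(P,S)$.
\begin{enumerate}[\rm(i)]
\item If $\Psi_i$ fixes $\varphi$, then $\varphi(P\cap S_i)\le S_i$.
\item Any $\varphi'\in\Mor_\LL(P,S)$ which agrees with $\varphi$ on $H$ equals $\varphi\cdot z$ for a unique $z\in Z(P)$.
\item If $\varphi(H)\le S_i$, then $\Psi_i(\varphi)=\varphi\cdot z$ for a unique $z\in Z(P)$. If in addition $\Psi_i$ fixes $\varphi|_{P_0}$ for some centric subgroup $P_0\le P$, then $\Psi_i$ fixes $\varphi$.
\end{enumerate}
\end{lmm}

\begin{proof}
For $x\in P\cap S_i$ we have $\Psi_i(\varphi)(x)=\psi_i(\varphi(x))$, and (i) follows. In (ii), Proposition \ref{bullet}(iii) gives $\rho(\varphi')=\rho(\varphi)$, so (L1) applies.

In (iii), the first formula of this proof shows that $\Psi_i(\varphi)$ agrees with $\varphi$ on $H$, so (ii) provides $z$. This element lies in $C_S(P_0)=Z(P_0)$, and restricting gives $\Psi_i(\varphi|_{P_0})=\varphi|_{P_0}\cdot z$. If $\varphi|_{P_0}$ is fixed, then $z=1$ by (L1).
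\end{proof}

\begin{cor}\label{exhaust}
Each morphism of $\LL^\bu$ is fixed by $\Psi_i$ for all large $i$.
\end{cor}

\begin{proof}
Let $\varphi$ have source $P$. By Lemma \ref{subgroups}, $P=H^\bu$ for a finite subgroup $H$, and some $S_j$ contains both $H$ and $\varphi(H)$. By Lemma \ref{key}(iii), $\Psi_j(\varphi)=\varphi\cdot z$ with $z\in Z(P)$. Iterating, we get
$$
\Psi_{j+k}(\varphi)=\varphi\cdot\bigl(z\,\psi_j(z)\cdots\psi_j^{p^k-1}(z)\bigr),
$$
which equals $\varphi$ for large $k$ by Lemma \ref{norm}.
\end{proof}

\section{The fixed point transporter systems}

By Lemma \ref{subgroups}, $S_i^\bu=S$ for all large $i$. In this section $i$ ranges over these indices only.

\begin{defi}\label{defLi}
The objects of $\LL_i$ are the subgroups $H\le S_i$ for which $H^\bu$ is centric. Its morphism sets are
$$
\Mor_{\LL_i}(H,K)=\{\varphi\in\Mor_\LL(H^\bu,K^\bu)\mid\Psi_i(\varphi)=\varphi\text{ and }\varphi(H)\le K\},
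$$
and composition is that of $\LL$. For such a morphism, let $\pi(\varphi)\colon H\to K$ be the restriction of $\rho(\varphi)$. For $g\in N_{S_i}(H,K)$ put $\varepsilon_{H,K}(g)=\delta_{H^\bu,K^\bu}(g)$, which is defined by \eqref{image}. Finally, $\FF_i$ is the category of subgroups of $S_i$ whose morphisms are the composites of restrictions of the maps $\pi(\varphi)$.
\end{defi}

Suppose that $H$ is an object, that $\varphi\in\Mor_\LL(H^\bu,S)$ is fixed by $\Psi_i$, and that $\varphi(H)\le K\le S_i$. By \eqref{image}, $K^\bu$ contains the centric subgroup $\varphi(H^\bu)$, with equality if $K=\varphi(H)$. Hence
\begin{equation}\label{target}
K\in\Ob(\LL_i),\qquad\varphi\in\Mor_{\LL_i}(H,K),\qquad\varphi\in\Iso_{\LL_i}(H,\varphi(H)).
\end{equation}

\subsection{The transporter system axioms}

\begin{thm}\label{transp}
The category $\FF_i$ is a fusion system over the finite $p$-group $S_i$, and $(\LL_i,\varepsilon,\pi)$ is a finite transporter system associated to it.
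\end{thm}

\begin{proof}
Since $S_i$ is an object, $\FF_i$ contains all conjugations by elements of $S_i$. By \eqref{target}, each $\pi(\varphi)$ is an isomorphism of $\FF_i$ followed by an inclusion, and the same then holds for composites of restrictions. So $\FF_i$ is a fusion system. Axioms (B) and (C) are inherited from $\LL$.

\smallskip
\noindent\emph{Axiom} (A1). Let $H$ be an object and let $f\in\Hom_{\FF_i}(H,K)$. If $f$ is a restriction of some $\pi(\varphi)$, then \eqref{target}, applied to $\varphi|_{H^\bu}$, shows that $K$ is an object and that $f$ lifts to $\LL_i$. The same follows for any $f$, one factor at a time. This proves (A1), and shows that $\pi$ is onto on morphism sets.

\smallskip
\noindent\emph{Axiom} (A2) \emph{and finiteness.} Let $\varphi\in\Mor_{\LL_i}(H,K)$. By Lemma \ref{key}(ii), the morphisms $H^\bu\to K^\bu$ of $\LL$ which agree with $\varphi$ on $H$ are the $\varphi\cdot z$ with $z\in Z(H^\bu)$. Since $\Psi_i(\varphi\cdot z)=\varphi\cdot\psi_i(z)$, such a morphism lies in $\LL_i$ exactly when $z\in S_i$. Therefore
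$$
E(H)=\delta_{H^\bu}(Z(H^\bu)\cap S_i),
$$
and the fibres of $\pi$ are free orbits of this finite group. In particular $\LL_i$ is finite.

For the left action, suppose that $\delta_{K^\bu}(z)\circ\varphi=\varphi$ with $z\in Z(K^\bu)$. Then $z$ centralizes the centric subgroup $\varphi(H^\bu)$, so $z=\varphi(y)$ for some $y\in Z(H^\bu)$. By (L3) we have $\varphi\cdot y=\varphi$, so $y=1$ and $z=1$.

\smallskip
\noindent\emph{Axiom} (I). The subgroup $\delta_S(S)$ is normal in $\Aut_\LL(S)$, with quotient $\Out_\FF(S)$. As $S_i^\bu=S$, the group $\Aut_{\LL_i}(S_i)$ is a subgroup of $\Aut_\LL(S)$, and it meets $\delta_S(S)$ in $\delta_S(S_i)$. By (S1), the index of $\delta_S(S_i)$ in it is prime to $p$.

\smallskip
\noindent\emph{Axiom} (II). Let $\varphi\in\Iso_{\LL_i}(H,H')$, $R$ and $R'$ be as in the axiom, and put $P=H^\bu$ and $P'=(H')^\bu$. By hypothesis, for each $r\in R$ there is $r'\in R'$ with
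\begin{equation}\label{conj}
\varphi\circ\delta_P(r)=\delta_{P'}(r')\circ\varphi.
\end{equation}
So $RP\le N_{\rho(\varphi)}$, and $\rho(\varphi)$ extends in $\FF$ to $RP$ by (S2). Since $R\le RP\le R^\bu$, it extends further to $R^\bu$ by Proposition \ref{bullet}(iii). Lift this extension to $\chi\in\Mor_\LL(R^\bu,S)$. By (L1), $\varphi=\chi|_P\cdot z$ for some $z\in Z(P)$. After replacing $\chi$ by $\chi\cdot z$, we have $\chi|_P=\varphi$.

For $r\in R$, axiom (L3) and \eqref{conj} now give
$$
\delta_{P',S}(\chi(r))\circ\varphi=\bigl(\chi\circ\delta_{R^\bu}(r)\bigr)|_P=\chi|_P\circ\delta_P(r)=\delta_{P',S}(r')\circ\varphi.
$$
Cancelling the isomorphism $\varphi$ yields $\chi(r)=r'$. Thus $\chi(R)\le R'\le S_i$. Since $\Psi_i$ fixes $\chi|_P=\varphi$, it fixes $\chi$ by Lemma \ref{key}(iii). By \eqref{target}, $\chi\in\Mor_{\LL_i}(R,R')$, and this is the required extension.
\end{proof}

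By definition, $\FF_i$ is generated by morphisms between objects of $\LL_i$. The saturation axioms hold in $\FF_i$ for these objects, because this is so for every transporter system \cite[Proposition 3.6]{OV}. In the terminology of \cite{G1}, $\FF_i$ is $\Ob(\LL_i)$-generated and $\Ob(\LL_i)$-saturated.

\subsection{The homotopy colimit}

Define $\Theta_i\colon\LL_i\to\LL_{i+1}$ by
$$
\Theta_i(H)=H^\bu\cap S_{i+1},\qquad\Theta_i(\varphi)=\varphi.
$$
We have $\Theta_i(H)^\bu=H^\bu$, because $H\le\Theta_i(H)\le H^\bu$. A morphism $H\to K$ of $\LL_i$ is fixed by $\Psi_{i+1}$, so it carries $\Theta_i(H)$ into $\Theta_i(K)$ by Lemma \ref{key}(i). Hence $\Theta_i$ is a functor, and it is plainly faithful.

\begin{thm}\label{hocolim}
The colimit of the categories $\LL_i$ along the functors $\Theta_i$ is isomorphic to $\LL^\bu$. Consequently $\hocolim|\LL_i|\simeq|\LL|$, and $(\hocolim|\LL_i|)^\wedge_p\simeq B\g$.
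\end{thm}

\begin{proof}
The functors $\LL_i\to\LL^\bu$ given by $H\mapsto H^\bu$ and $\varphi\mapsto\varphi$ are compatible with the $\Theta_i$, so they define a functor $\colim\LL_i\to\LL^\bu$. It is injective, since two objects or morphisms of $\LL_i$ with the same image in $\LL^\bu$ have the same image under $\Theta_i$.

It is also surjective. Let $\varphi\colon P\to Q$ be a morphism of $\LL^\bu$. By Lemma \ref{subgroups} and Corollary \ref{exhaust}, for large $i$ we have $P=(P\cap S_i)^\bu$, $Q=(Q\cap S_i)^\bu$ and $\Psi_i(\varphi)=\varphi$. Then $\varphi\in\Mor_{\LL_i}(P\cap S_i,Q\cap S_i)$ by Lemma \ref{key}(i).

The nerve commutes with sequential colimits, and the homotopy colimit of a sequence of simplicial sets is weakly equivalent to its colimit \cite[XII.3.5]{BK}. So $\hocolim|\LL_i|\simeq|\LL^\bu|\simeq|\LL|$.
\end{proof}

After renumbering the sequence to start at $0$, this completes the proof of Theorem \ref{ThA}.

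\begin{rmk}
The category defined in \cite[\S3]{G1} is a full subcategory $\LL_i'\subseteq\LL_i$. Its objects are the subgroups of $S_i$ which contain $P\cap S_i$ for some centric $P$ with $P=(P\cap S_i)^\bu$. Both theorems hold for it as well.

Indeed, its set of objects is closed under overgroups. It is closed under $\FF_i$-conjugacy by \eqref{image}, because a fixed isomorphism $P\to P'$ carries $P\cap S_i$ onto $P'\cap S_i$. So $\LL_i'$ inherits the axioms from $\LL_i$. It contains $H^\bu\cap S_i$ for every object $H$ of $\LL_i$, so it generates the same fusion system $\FF_i$. Finally, $\Theta_i(\LL_i)\subseteq\LL_{i+1}'$, so the two sequences have the same colimit.
\end{rmk}

\end{document}
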